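\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}{\overline{\alpha}}

\begin{document}
\title{A Kruskal--Katona theorem for complexes embeddable in a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a simplicial complex embeds piecewise linearly in $S^{d-1}$ and has no more $i$-faces than a cyclic $d$-polytope, then it has no more $k$-faces, for every $k>i$. This is the inequality of Kalai's generalized upper bound conjecture. In fact we determine, up to an additive constant, the smallest shadow of any given number of $k$-faces in $S^{d-1}$. For $k$-dimensional complexes in $\R^{2k}$ we characterize the $f$-vectors and Betti numbers completely, which gives the exact form of the Gr\"unbaum--Kalai--Sarkaria inequality.
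\end{abstract}

\maketitle

\section{Introduction}

For a finite simplicial complex we write $f_i$ for the number of its $i$-dimensional faces and $\beta_i$ for its reduced rational Betti numbers. The cyclic $d$-polytope with $n>d$ vertices is denoted by $C(n,d)$. Throughout, $d\geq2$ and $m=\lfloor d/2\rfloor$.

\begin{definition}
A simplicial complex is \emph{embeddable} in $S^{d-1}$, or in $\R^{d-1}$, if it has a piecewise linear embedding into this space.
\end{definition}

This paper is about the following question.\newline
\emph{How few $(k-1)$-faces can a complex with $N$ faces of dimension $k$ have, if it is embeddable in $S^{d-1}$?}\newline
For $k<m$ every $k$-dimensional complex is embeddable, and the Kruskal--Katona theorem gives the answer. For $k=1$ and $d=3$ the answer is Euler's bound $f_1\leq 3f_0-6$. The search for its analogs in higher dimensions goes back to Gr\"unbaum \cite{gr}. The closest results we know are these.

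\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \emph{(Kalai \cite{ka91})} If $K$ is a subcomplex of the boundary of a simplicial $d$-polytope and $f_{d-1}(K)\geq f_{d-1}(C(n,d))$, then $f_i(K)\geq f_i(C(n,d))$ for all $i$.
\item \emph{(Bj\"orner \cite{bj})} If $P$ is a simplicial $d$-polytope and $f_i(P)\leq f_i(C(n,d))$, then $f_k(P)\leq f_k(C(n,d))$ for all $k>i$.
\item \emph{(Adiprasito \cite{ad})} If a $k$-dimensional complex is embeddable in $\R^{2k}$, then $f_k\leq(k+2)f_{k-1}$.
\end{enumerate}
\end{theorem}

The implication in (2) is the one predicted by Kalai's generalized upper bound conjecture. Statement (1) allows subcomplexes, but its hypothesis must concern the top dimension. Statement (2) allows any two dimensions, but its proof needs the Dehn--Sommerville equations, and so the whole sphere. To our knowledge their common generalization was open, even for subcomplexes of simplicial polytopes. We prove it for all embeddable complexes (Corollary \ref{gub}), and we answer the question above up to an additive constant depending only on $d$ (Corollary \ref{shadow}). The conjecture for non-simplicial polytopes is not treated here.

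Statement (3) was conjectured by Gr\"unbaum, Kalai and Sarkaria, and it is not exact even for graphs. We replace it by necessary and sufficient conditions (Theorem \ref{middle}).

The proof of Lemma \ref{upper} borrows from Hilton's proof \cite{hi} of the Kruskal--Katona theorem, as used by Laso\'n \cite{la} to show that extremal complexes are vertex decomposable. There one splits a family at a vertex into its link and its deletion, compares the two parts through a containment of shadows, and uses double counting to control the sizes. We work after algebraic shifting, which supplies similar containments and turns embeddability into a condition on single faces. We first collect the results that we use.

\subsection{Theorems of Kruskal--Katona and Macaulay}

We put $\binom{a}{u}=0$ whenever $a<u$, also for negative $a$, and $[q]=\{1,\dots,q\}$. The \emph{shadow} $\partial\mathfrak{U}$ of a family $\mathfrak{U}$ of $k$-sets consists of the $(k-1)$-subsets of its members. In the \emph{squashed order}, $A$ precedes $B$ when the largest element of their symmetric difference lies in $B$. Let $S_k(N)$ be the initial segment of length $N$ among $k$-sets of positive integers, and let $\delta_{k-1}(N)=|\partial S_k(N)|$.

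\begin{theorem}\label{kk}
\emph{(\cite{kr,kat})} The shadow of $S_k(N)$ is an initial segment, and no family of $N$ sets of size $k$ has a smaller shadow.
\end{theorem}

Write $N=\binom{a_k}{k}+\dots+\binom{a_s}{s}$ with $a_k>\dots>a_s\geq s\geq1$. Then $S_k(N)$ consists of the sets $\{a_k+1,\dots,a_{u+1}+1\}\cup Y$, where $s\leq u\leq k$ and $Y$ is a $u$-subset of $[a_u]$. We define $\Phi_{k,p}(0)=0$ and
\begin{equation}\label{phi}
\Phi_{k,p}(N)=\sum_{u=s}^{k}\left(\binom{a_u}{u+1}-\binom{a_u-p}{u+1}\right).
\end{equation}

A set $S=\{s_1<\dots<s_j\}$ is encoded by the monomial
$$\mu(S)=x_{s_1}x_{s_2-1}\cdots x_{s_j-j+1}.$$
This is a bijection between $j$-sets and monomials of degree $j$, and we use it to transfer the squashed order to monomials. A set of monomials of the same degree is \emph{stable} if it is closed under replacing a factor $x_i$ by $x_{i'}$ with $i'<i$. Initial segments are stable.

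\begin{theorem}\label{mac}
\emph{(\cite{ma})} The divisors of degree $b'$ of the first $N$ monomials of degree $b>b'$ form an initial segment, and no set of $N$ monomials of degree $b$ has fewer divisors of degree $b'$.
\end{theorem}

We now define the polytopes with which complexes will be compared. Fix $t\geq1$. For $0\leq b\leq m$ let $h_b=h_{d-b}$ be the number of divisors of degree $b$ of the first $t$ monomials of degree $m$. By stability, a monomial $\nu$ of degree $b$ is such a divisor exactly when $\nu x_1^{m-b}$ is among these $t$ monomials. Hence $h_b-h_{b-1}$ counts the divisors of degree $b$ not involving $x_1$, and these divisors form an order ideal. By the theorem of Billera and Lee \cite{bl}, there is a simplicial $d$-polytope $P_t$ with $h$-vector $(h_0,\dots,h_d)$. Thus
\begin{equation}\label{fP}
f_k(P_t)=\sum_{b=0}^{d}h_b\binom{d-b}{d-k-1}.
\end{equation}
The polytope $P_1$ is a simplex, and for $t=\binom{n-d-1+m}{m}$ we can take $P_t=C(n,d)$. When $t$ grows by one, each $h_b$ grows by at most one, so
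\begin{equation}\label{step}
f_{k-1}(P_{t+1})-f_{k-1}(P_t)\leq f_{k-1}(P_1)=\binom{d+1}{k}.
\end{equation}

\subsection{Shifting of embeddable complexes}

A family of sets is \emph{shifted} if it is closed under replacing an element by a smaller positive integer not in the set. For $j$-sets this is the same as stability of their monomials. In a shifted complex, $\beta_i$ is the number of $i$-faces $S$ for which $S\cup\{1\}$ is not a face \cite{bk}.

\begin{definition}
Let $|S|=j\leq d$ and $r=d+1-j$. Give weight $0$ to $x_1,\dots,x_r$, weight $1$ to $x_{r+1}$, and weight $2$ to all later variables. The \emph{weight} of $S$ is the sum of the weights of the $j$ factors of $\mu(S)$.
\end{definition}

\begin{theorem}\label{shift}
For every complex $K$ embeddable in $S^{d-1}$ there is a shifted complex $\Delta$, with the same $f$-vector and Betti numbers, all of whose faces have weight at most $d$.
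\end{theorem}

This is a combination of known results, which we recall. By \cite{ap}, $K$ is a subcomplex of a triangulation $\Sigma$ of $S^{d-1}$. Take for $\Delta$ the symmetric algebraic shifting of $K$ in characteristic zero \cite{ka91,ka02}. It is shifted, it has the same $f$-vector and Betti numbers as $K$, and it is contained in the shifting of $\Sigma$.

The latter is defined by a generic basis $y_1,y_2,\dots$ of linear forms in the face ring of $\Sigma$. List the monomials of each degree lexicographically, with higher powers of $y_1$ first. Call a monomial \emph{standard} if it is not a linear combination of earlier ones. Divisors of standard monomials are standard. A $j$-set $S$ belongs to the shifting when the substitution $x_i\mapsto y_{i+j-1}$ turns $\mu(S)$ into a standard monomial. Note that $x_{r+1}$ becomes $y_{d+1}$.

The hard Lefschetz theorem for spheres \cite{ad,pp,kx} gives the following: modulo $y_1,\dots,y_d$, every form of degree $e>d/2$ is divisible by $y_{d+1}^{2e-d}$. (This is a rank condition on matrices of integer polynomials, so the characteristic two version in \cite{pp,kx} implies it.) Therefore a standard monomial of degree $e$ in $y_{d+1},y_{d+2},\dots$ contains $y_{d+1}$ with an exponent $c\geq2e-d$, and its weight $2e-c$ is at most $d$. This use of the Lefschetz property is due to Kalai \cite{ka91}.

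Embeddability enters our upper bounds only through Theorem \ref{shift}.

\section{The main result}

Fix $r\geq1$. In the next two lemmas all monomials are in $x_1,\dots,x_r$. Let $\alpha(\xi)$ be the exponent of $x_1$ in $\xi$, and let $\av(A)$ be the mean of $\alpha$ on a nonempty set $A$. The \emph{density} of a set of monomials of degree $s$ is the fraction of all monomials of degree $s$ that it contains. The set is \emph{costable} if its complement in degree $s$ is stable. We start with two double countings.

\begin{lemma}\label{count}
Let $A$ be a nonempty set of monomials of degree $s$.
\begin{enumerate}
\item If $A$ is stable, then $\av(A)\geq s/r$. If $A$ is costable, then $\av(A)\leq s/r$.
\item If $s'\geq s$, then the multiples of degree $s'$ of members of $A$ have density at least that of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be stable. If the exponent of $x_i$ in a member of $A$ exceeds that of $x_1$, then exchanging the two exponents gives another member. So the total exponent of $x_1$ in $A$ is at least the total exponent of $x_i$. Summing over $i$ gives $r\av(A)\geq s$. The mean of $\alpha$ on all monomials of degree $s$ is $s/r$, so the second claim follows by taking complements.

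(2) We may assume $s'=s+1$. Let $B$ be the set of multiples. Count each pair $(\xi,i)$ with $\xi\in A$ as many times as $x_i$ occurs in $\xi x_i$. Every $\xi$ contributes $s+r$, and every member of $B$ arises at most $s+1$ times. Hence $|B|/|A|\geq(s+r)/(s+1)$, which is the ratio of the numbers of all monomials in the two degrees.
\end{proof}

The next lemma is the key step. It compares sets of different degrees, in the direction in which Lemma \ref{count} gives nothing. We split both sets at the last variable into the deletion and the successive links.

\begin{lemma}\label{key}
Let $A$ be a nonempty stable set of degree $s$, and let $Z$ be a nonempty costable set of degree $s'$. If no member of $A$ divides a member of $Z$, then $\av(A)\geq\av(Z)$.
\end{lemma}

\begin{proof}
If $s'\leq s$, this follows from Lemma \ref{count}. So let $s'>s$. The hypothesis then excludes $r=1$, and we use induction on $r$. Write
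$$A=\bigcup_e x_r^eA_e,\qquad Z=\bigcup_f x_r^fZ_f,$$
where $A_e$ and $Z_f$ are sets of monomials in $x_1,\dots,x_{r-1}$. In these variables each $A_e$ is stable and each $Z_f$ is costable. Suppose that $\xi\in A_e$ divides $\zeta\in Z_f$. There are two cases.
\begin{enumerate}
\item If $e\leq f$, then $\xi x_r^e\in A$ divides $\zeta x_r^f\in Z$.
\item If $e>f$, then $\zeta/\xi$ has degree $s'-s+e-f$, so it has a divisor $\omega$ of degree $e-f$. By stability $\xi\omega x_r^f\in A$, and this monomial divides $\zeta x_r^f\in Z$.
\end{enumerate}
Both contradict the hypothesis. By induction, $\av(A_e)\geq\av(Z_f)$ whenever the two sets are nonempty. Since $\av(A)$ is a weighted mean of the numbers $\av(A_e)$, and $\av(Z)$ is a weighted mean of the numbers $\av(Z_f)$, the lemma follows.
\end{proof}

For $1\leq r\leq d-m$ and $0\leq b\leq m$ put
$$\lambda_b=\frac{\binom{d-b}{r}+\binom{b}{r}}{\binom{d-b}{r-1}+\binom{b}{r-1}}.$$

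\begin{lemma}\label{slopes}
We have $\lambda_0\geq\lambda_1\geq\dots\geq\lambda_m>0$.
\end{lemma}

\begin{proof}
Let $\rho_b=\binom{b}{r-1}/\binom{d-b}{r-1}$. This number lies in $[0,1]$ and is nondecreasing in $b$. From $r\binom{a}{r}=(a-r+1)\binom{a}{r-1}$ we get
$$r\lambda_b+r-1=\frac{(d-b)+b\rho_b}{1+\rho_b}=\frac d2+\frac{d-2b}{2}\cdot\frac{1-\rho_b}{1+\rho_b}.$$
Both factors of the last product are nonnegative and nonincreasing in $b$. Also $\lambda_m>0$, because $r\leq d-m$.
\end{proof}

We can now prove the main theorem. As in Bj\"orner's proof of Theorem \ref{known}(2), we show that faces in excess of $P_t$ cost more shadow than missing faces save. For a subcomplex, excess and deficit can occur in the same degree and can alternate between degrees. Lemma \ref{key} deals with this.

\begin{theorem}\label{main}
Let $K$ be embeddable in $S^{d-1}$, let $m\leq k\leq d-1$, and put $r=d-k$. If $f_k(K)\geq f_k(P_t)$, then
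$$f_{k-1}(K)-f_{k-1}(P_t)\geq\lambda_m\bigl(f_k(K)-f_k(P_t)\bigr).$$
\end{theorem}

\begin{proof}
Take $\Delta$ from Theorem \ref{shift}. Let $\mathfrak{U}$ be the stable set of monomials $\mu(S)$, where $S$ runs over the $k$-faces of $\Delta$. The variables of weight $0$ are $x_1,\dots,x_r$.

The exponent of $x_1$ in $\mu(S)$ is the number of $v\geq1$ with $[v]\subset S$. For such pairs $(S,v)$ the faces $S\setminus\{v\}$ are distinct, since $v$ is the least positive integer missing from $S\setminus\{v\}$. So $f_{k-1}(K)$ is at least the total exponent of $x_1$ in $\mathfrak{U}$.

Say that a monomial $\xi$ in $x_1,\dots,x_r$ has \emph{level} $b\geq0$ if its degree is $k+1-b$. There are $\binom{d-b}{r-1}$ monomials of level $b$, and the sum of $\alpha$ over them is $\binom{d-b}{r}$. For $\xi$ of level $b$ let $G(\xi)$ be the set of monomials $\nu$ in $x_{r+1},x_{r+2},\dots$ with $\xi\nu\in\mathfrak{U}$. They have degree $b$. Put
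$$e(\xi)=|G(\xi)|-h_b,$$
where $h$ is the $h$-vector of $P_t$. By \eqref{fP},
\begin{equation}\label{sums}
f_k(K)-f_k(P_t)=\sum_\xi e(\xi),\qquad f_{k-1}(K)-f_{k-1}(P_t)\geq\sum_\xi e(\xi)\alpha(\xi).
\end{equation}
The function $e$ has three properties.
\begin{enumerate}
\item[(a)] For every integer $y$, the monomials of a given level with $e\geq y$ form a stable set.
\item[(b)] Let $b<d/2$. If $\xi$ has level $d-b$ and $\xi'$ is a multiple of $\xi$ of level $b$, then $e(\xi')\geq e(\xi)$.
\item[(c)] Let $b'<b\leq m$. If $\xi$ has level $b$ and $e(\xi)\geq0$, then $e(\xi')\geq0$ for every multiple $\xi'$ of $\xi$ of level $b'$.
\end{enumerate}
Property (a) is immediate from the stability of $\mathfrak{U}$. In (b), every $\nu\in G(\xi)$ has degree $d-b$ and weight at most $d$, so it is divisible by $x_{r+1}^{d-2b}$. Replacing this factor by $\xi'/\xi$ gives an injection from $G(\xi)$ to $G(\xi')$, and $h_{d-b}=h_b$. In (c), stability shows that $G(\xi')$ contains all divisors of degree $b'$ of members of $G(\xi)$. Since $|G(\xi)|\geq h_b$, Theorem \ref{mac} gives at least $h_{b'}$ such divisors.

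For $0\leq b\leq m$ let $L_b$ be the set of monomials of level $b$ or $d-b$. The sets $L_b$ partition the monomials of all levels, and $\av(L_b)=\lambda_b$. For a subset of $L_b$, its \emph{first part} consists of its monomials of level $b$, and its \emph{second part} of the remaining ones. For integers $y\geq1$ define the \emph{excess layers} and the \emph{deficit layers}
$$U(b,y)=\{\xi\in L_b:e(\xi)\geq y\},\qquad Z(b,y)=\{\xi\in L_b:e(\xi)\leq-y\}.$$
A monomial $\xi$ lies in exactly $|e(\xi)|$ layers, of the kind given by the sign of $e(\xi)$. From now on we consider only nonempty layers and nonempty parts.

We first show that
\begin{equation}\label{layers}
\av(U(b,y))\geq\lambda_b\geq\av(Z(b,y)).
\end{equation}
Consider a nonempty set $W=\{\xi\in L_b:e(\xi)\geq y\}$, where $y$ is any integer. By (a) and Lemma \ref{count}(1), the mean of $\alpha$ on each part of $W$ is at least its mean on the whole corresponding level. By (b) and Lemma \ref{count}(2), the first part has density at least that of the second. Moreover, the mean of $\alpha$ on level $b$ is at least its mean on level $d-b$. Hence $\av(W)\geq\av(L_b)=\lambda_b$. This is the first inequality in \eqref{layers}. The second follows because the complement of $Z(b,y)$ in $L_b$ is empty or is such a set $W$.

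Next we claim that $\av(U)\geq\av(Z)$ for every excess layer $U=U(b,y)$ and every deficit layer $Z=Z(b',y')$.
\begin{enumerate}
\item If $b\leq b'$, this follows from \eqref{layers} and Lemma \ref{slopes}.
\item If $b>b'$, we compare each part $A$ of $U$ with each part of $Z$. By (a), $A$ is stable and the parts of $Z$ are costable.

The second part of $Z$ has level $d-b'>d-b\geq b$, so its degree is smaller than that of $A$. Lemma \ref{count}(1) gives the required comparison.

The first part of $Z$ has level $b'$. Let $\xi'$ be a multiple of level $b'$ of some $\xi\in A$. Choose $\xi''$ of level $b$ with $\xi\mid\xi''\mid\xi'$. Then either $\xi''=\xi$ or (b) applies, so $e(\xi'')\geq y$. By (c) we get $e(\xi')\geq0$, so $\xi'\notin Z$. Lemma \ref{key} now gives the required comparison.
\end{enumerate}
This proves the claim.

By assumption $\sum e(\xi)\geq0$. If there is no excess layer, then $e=0$ everywhere and we are done by \eqref{sums}. Otherwise let $\lambda$ be the least value of $\av$ on an excess layer. Then $\lambda\geq\lambda_m$, and $\av\leq\lambda$ on every deficit layer. Summing over all layers,
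$$\sum_\xi e(\xi)\alpha(\xi)=\sum_U|U|\av(U)-\sum_Z|Z|\av(Z)\geq\lambda\sum_\xi e(\xi)\geq\lambda_m\sum_\xi e(\xi).$$
Together with \eqref{sums} this is the assertion.
\end{proof}

\begin{corollary}\label{gub}
Let $K$ be embeddable in $S^{d-1}$, and let $0\leq i<k\leq d-1$.
\begin{enumerate}
\item If $f_i(K)\leq f_i(C(n,d))$, then $f_k(K)\leq f_k(C(n,d))$.
\item If $f_k(K)\geq f_k(C(n,d))$, then $f_i(K)\geq f_i(C(n,d))$.
\end{enumerate}
\end{corollary}

\begin{proof}
It is enough to take $i=k-1$. For $k\geq m$ apply Theorem \ref{main} with $P_t=C(n,d)$; the first statement uses $\lambda_m>0$. For $k<m$ we have $f_k(C(n,d))=\binom{n}{k+1}$ and $f_{k-1}(C(n,d))=\binom nk$, so Theorem \ref{kk} applies.
\end{proof}

\begin{corollary}\label{shadow}
Let $m\leq k\leq d-1$. Let $\sigma(N)$ be the least value of $f_{k-1}$ over complexes embeddable in $S^{d-1}$ with $f_k=N$. If $N\leq\binom{d+1}{k+1}$, then $\sigma(N)=\delta_k(N)$. For larger $N$, choose $t$ with $f_k(P_t)\leq N<f_k(P_{t+1})$. Then
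$$f_{k-1}(P_t)\leq\sigma(N)\leq f_{k-1}(P_t)+\binom{d+1}{k},$$
and the lower bound is attained when $N=f_k(P_t)$.
\end{corollary}

\begin{proof}
In the first case $S_{k+1}(N)$ lies in the boundary of a $d$-simplex. In the second, $t$ exists because $f_k(P_t)$ is strictly increasing in $t$, by \eqref{fP} and $h_m=t$. The lower bound is Theorem \ref{main}, and $P_t$ attains it. For the upper bound take any $N$ faces of dimension $k$ of $P_{t+1}$ and use \eqref{step}.
\end{proof}

\section{The middle dimension}

For $d=2k+1$ we can remove the additive constant and describe all face numbers at once. For a family $\mathfrak{A}$ of sets let $\mathfrak{A}^q$ consist of its members disjoint from $[q]$. The first assertion of the next lemma is known; compare \cite{bk} and Green's theorem \cite{green}. We include a proof by Hilton's argument.

\begin{lemma}\label{upper}
Let $\mathfrak{A}$ be a shifted family of at most $N$ sets of size $k$. Then $|\mathfrak{A}^q|\leq|S_k(N)^q|$ for every $q$. Consequently, at most $\Phi_{k,p}(N)$ sets $S$ satisfy $\min S\leq p$ and $S\setminus\{\min S\}\in\mathfrak{A}$.
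\end{lemma}

\begin{proof}
Put $\mathfrak{C}=S_k(N)$. On the ground set $\{2,3,\dots\}$ the family $\mathfrak{A}^1$ is shifted and $\mathfrak{C}^1$ is an initial segment. So by induction it suffices to treat $q=1$.

Suppose that $|\mathfrak{A}^1|>|\mathfrak{C}^1|$. Let $T$ be the first $k$-set which avoids $1$ and is not in $\mathfrak{C}$. Take any $B$ with $1\notin B$ and $\{1\}\cup B\in\mathfrak{C}$, and let $v>1$ be the least integer not in $B$. Then $B\cup\{v\}$ is the first set avoiding $1$ that comes after $\{1\}\cup B$, so it does not come after $T$. Hence the link of $1$ in $\mathfrak{C}$ is contained in $\partial(\mathfrak{C}^1\cup\{T\})$. On the other hand, the link of $1$ in $\mathfrak{A}$ contains $\partial\mathfrak{A}^1$, as $\mathfrak{A}$ is shifted. By Theorem \ref{kk} the link in $\mathfrak{A}$ is at least as large as the link in $\mathfrak{C}$. Adding the deletions gives $|\mathfrak{A}|>N$, a contradiction.

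The description of $S_k(N)$ gives $|S_k(N)^q|=\sum_u\binom{a_u-q}{u}$. At most $|\mathfrak{A}^q|$ of the sets $S$ have minimum $q$. Summing over $q=1,\dots,p$ gives \eqref{phi}.
\end{proof}

Shifted complexes need not be embeddable, so attaining this bound requires a construction. Let $X$ be a finite linearly ordered set and let $p\geq k$. Call a $(k+1)$-subset of $X$ \emph{sparse} if it misses the first $p-k$ elements of $X$ and contains no two consecutive elements.

\begin{lemma}\label{lower}
Let $N=\binom{a_k}{k}+\dots+\binom{a_s}{s}$ with $a_k<|X|$. The elements of $X$ can be labelled by $1,\dots,|X|$ so that at least $\Phi_{k,p}(N)$ non-sparse $(k+1)$-sets have all their $k$-subsets in $S_k(N)$. Here sparseness refers to the given order of $X$, and $S_k(N)$ refers to the labels.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $V$ consist of the first $a_k$ elements of $X$, and let $w$ be the next one. We give $V$ the labels $1,\dots,a_k$ in some order, and $w$ the label $a_k+1$. Exactly $\binom{a_k-p}{k+1}$ of the $(k+1)$-subsets of $V$ are sparse, so the others account for the term $u=k$ in \eqref{phi}. If $N'=N-\binom{a_k}{k}$ is zero, which is always the case for $k=1$, we are done.

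Otherwise reorder $V$ by moving its last element to the front. Apply the inductive hypothesis to this ordered set, with $k-1$, $N'$ and the same $p$. We obtain a labelling of $V$ and $\Phi_{k-1,p}(N')$ non-sparse $k$-sets $Y\subset V$ whose shadows lie in $S_{k-1}(N')$. All $k$-subsets of $Y\cup\{w\}$ then lie in $S_k(N)$.

Each such $Y$ contains the predecessor of $w$ in $X$, or one of the first $p-k$ elements of $X$, or two elements consecutive in $X$. So $Y\cup\{w\}$ is not sparse. These sets account for the remaining terms in \eqref{phi}.
\end{proof}

To include Betti numbers, put $\chi_{i-1}=\sum_{j=i}^{k}(-1)^{j-i}(f_j-\beta_j)$ and $\chi_k=0$. Bj\"orner and Kalai \cite{bk} proved that nonnegative integers $f_0,\dots,f_k$ and $\beta_0,\dots,\beta_k$ are the face and Betti numbers of a nonempty complex of dimension at most $k$ if and only if
\begin{equation}\label{BK}
\chi_{-1}=1,\qquad\chi_i\geq0\ \ (0\leq i\leq k),\qquad\delta_i(\chi_i+\beta_i)\leq\chi_{i-1}\ \ (1\leq i\leq k).
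\end{equation}
Embeddability adds exactly one inequality.

\begin{theorem}\label{middle}
Let $k\geq1$, and consider nonempty complexes of dimension at most $k$ that are embeddable in $\R^{2k}$.
\begin{enumerate}
\item Nonnegative integers $f_0,\dots,f_k$ with $f_0\geq1$ form the $f$-vector of such a complex if and only if $\delta_i(f_i)\leq f_{i-1}$ for $1\leq i<k$ and
$$f_k\leq\Phi_{k,k+2}(f_{k-1}).$$
\item Nonnegative integers $f_0,\dots,f_k$ and $\beta_0,\dots,\beta_k$ are the face and Betti numbers of such a complex if and only if \eqref{BK} holds and
$$\beta_k\leq\Phi_{k,k+1}(f_k-\beta_k).$$
\end{enumerate}
In both cases the complex can be chosen in the boundary of a cyclic $(2k+1)$-polytope.
\end{theorem}

\begin{proof}
For necessity take $\Delta$ from Theorem \ref{shift} with $d=2k+1$. A $(k+1)$-set with minimum at least $k+3$ has weight $2k+2>d$. So every $k$-face of $\Delta$ has minimum at most $k+2$. Lemma \ref{upper}, applied to the $(k-1)$-faces, gives the new inequality in (1).

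For (2), note that exactly $\beta_k$ of the $k$-faces avoid $1$. Hence the link $\mathfrak{A}$ of $1$ among the $k$-faces has $f_k-\beta_k$ members, and it is shifted on $\{2,3,\dots\}$. A $k$-face $S$ avoiding $1$ satisfies $S\setminus\{\min S\}\in\mathfrak{A}$, and $\min S$ is one of the first $k+1$ elements of this ground set. Lemma \ref{upper} applies again. The other conditions hold for all complexes.

For sufficiency let $v_1,\dots,v_n$ be the vertices of $C(n,2k+1)$ in their natural order, with $n$ large. By Gale's evenness criterion (see \cite{zi}), every set of at most $k$ vertices is a face. So is every set of $k+1$ vertices that contains $v_1$, or $v_n$, or two consecutive vertices. A Schlegel diagram embeds the $k$-skeleton of this polytope in $\R^{2k}$.

For (1), apply Lemma \ref{lower} to $X=(v_1,v_n,v_2,\dots,v_{n-1})$ with $p=k+2$ and $N=f_{k-1}$. (If $N=0$, use any labelling.) Take $f_k$ of the non-sparse sets it provides, together with the families $S_{i+1}(f_i)$ for $i<k$ and the empty set. By Theorem \ref{kk} this is a complex, and all its faces are faces of the polytope.

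For (2), apply Lemma \ref{lower} to $X=(v_n,v_2,\dots,v_{n-1})$ with $p=k+1$ and $N=\chi_{k-1}=f_k-\beta_k$. By \eqref{BK}, the families $S_{i+1}(\chi_i)$ for $0\leq i<k$ and the empty set form a complex $\Gamma$ on $X$. Following \cite{bk}, we enlarge the cone over $\Gamma$ with apex $v_1$. For each $i<k$ add the $\beta_i$ members of $S_{i+1}(\chi_i+\beta_i)\setminus S_{i+1}(\chi_i)$. Then add $\beta_k$ of the non-sparse sets given by the lemma. Every added simplex has its boundary in $\Gamma$. So the result is homotopy equivalent to a wedge of spheres, with $\beta_i$ spheres of dimension $i$. It has $\chi_{i-1}+\chi_i+\beta_i=f_i$ faces of dimension $i$, and all of them are faces of the polytope.
\end{proof}

For $k=1$ the inequality in (1) reads $f_1\leq\binom{f_0}{2}-\binom{f_0-3}{2}$, which is Euler's bound for $f_0\geq3$. For $k=2$, a complex in $\R^4$ with $\binom a2+b$ edges, where $a\geq4$ and $0\leq b<a$, has at most
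$$2a^2-12a+20+\binom b2-\binom{b-4}{2}$$
triangles, and this is attained for all such $a$ and $b$.

Theorem \ref{middle} describes the $f$-vectors by conditions on consecutive entries. No description of this form exists for embeddable complexes in general, as the following shows.

\begin{example}
Each of the pairs $(f_0,f_1)=(6,15)$, $(f_1,f_2)=(15,10)$ and $(f_2,f_3)=(10,4)$ occurs for a complex embeddable in $S^3$. The first two occur in the boundary of $C(6,4)$, and the third in the boundary of a $4$-simplex. However, no complex embeddable in $S^3$ has the $f$-vector $(6,15,10,4)$.

Indeed, a triangle in $S^3$ lies in at most two tetrahedra. So if four tetrahedra have only ten triangles, then every two of them share a triangle, and they are four facets of one $4$-simplex. Their union is a neighborhood of their common vertex. This vertex therefore has no edge to the sixth vertex, and $f_1\leq14$.
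\end{example}

\begin{thebibliography}{99}

\bibitem{ad} K. Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{ap} K. Adiprasito, Z. Pat\'akov\'a, \emph{A higher-dimensional version of F\'ary's theorem}, Bull. Lond. Math. Soc. 57 (2025).

\bibitem{bl} L. J. Billera, C. W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A 31 (1981), 237--255.

\bibitem{bj} A. Bj\"orner, \emph{A comparison theorem for $f$-vectors of simplicial polytopes}, Pure Appl. Math. Q. 3 (2007), 347--356.

\bibitem{bk} A. Bj\"orner, G. Kalai, \emph{An extended Euler--Poincar\'e theorem}, Acta Math. 161 (1988), 279--303.

\bibitem{green} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

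\bibitem{gr} B. Gr\"unbaum, \emph{Higher-dimensional analogs of the four-color problem and some inequalities for simplicial complexes}, J. Combin. Theory 8 (1970), 147--153.

\bibitem{hi} A. J. W. Hilton, \emph{A simple proof of the Kruskal--Katona theorem and of some associated binomial inequalities}, Period. Math. Hungar. 10 (1979), 25--30.

\bibitem{ka91} G. Kalai, \emph{The diameter of graphs of convex polytopes and $f$-vector theory}, in: Applied Geometry and Discrete Mathematics, DIMACS Ser. 4, Amer. Math. Soc., 1991, 387--411.

\bibitem{ka02} G. Kalai, \emph{Algebraic shifting}, Adv. Stud. Pure Math. 33 (2002), 121--163.

\bibitem{kx} K. Karu, E. Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. 6 (2023), 1313--1330.

\bibitem{kat} G. O. H. Katona, \emph{A theorem of finite sets}, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.

\bibitem{kr} J. B. Kruskal, \emph{The number of simplices in a complex}, in: Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.

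\bibitem{la} M. Laso\'n, \emph{$f$-vectors implying vertex decomposability}, Discrete Comput. Geom. 49 (2013), 296--301.

\bibitem{ma} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. 26 (1927), 531--555.

\bibitem{pp} S. A. Papadakis, V. Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{zi} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
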